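\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lor}{\R^{n+1,1}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\del}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Special isothermic surfaces and parallel nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Burstall and Santos showed that, degenerate cases apart, an isothermic
surface is special in the sense of Darboux and Bianchi exactly when
its pencil of flat connections has a parallel section that is
quadratic in the spectral parameter.  We give a short proof, based on
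the observation that the candidate for the middle coefficient is
always a Combescure transform of the surface.
\end{abstract}
\maketitle

\section*{Introduction}

A surface is isothermic when its lines of curvature can be
parametrised conformally.  In his work on the deformation of quadrics,
Darboux \cite{Dar99e,Dar99b} came upon a subclass of these surfaces,
which Bianchi \cite{Bia05,Bia05a} went on to study in depth.  Take an
isothermic surface in a $3$-dimensional space-form of curvature $K$,
with fundamental forms
\begin{equation}\label{eq:forms}
I=e^{2\theta}(\D u^2+\D v^2),\qquad
I\!I=e^{2\theta}(k_1\D u^2+k_2\D v^2),
\end{equation}
and put $H=\half(k_1+k_2)$, $L=e^{2\theta}(k_1-k_2)$ and $M=-HL$.  The
surface is \emph{special} if, for some constants $A,B,C,D$,
\begin{equation}\label{eq:DB}
e^{2\theta}(H_u^2+H_v^2)+\tfrac14M^2+AM-2BH+CL+D+\tfrac14KL^2=0.
\end{equation}

The meaning of this equation was found by Burstall--Santos
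\cite{BurSan12}.  Every isothermic surface carries a pencil of flat
connections $\nabla^t=\D+t\eta$ and, taking up an idea of Burstall and
Calderbank, they asked for parallel sections $p(t)$ that are
polynomial in $t$.  Their main result is that a quadratic
$p(t)=p_0+p_1t+p_2t^2$, with $p_0$ a multiple of the vector defining
the space-form, exists precisely when $H$ solves a certain pair of
second order equations, and that this pair is equivalent to
\eqref{eq:DB} when $H_uH_v\neq0$.  Polynomial conserved quantities
have since been put to work in Lie sphere geometry and in discrete
geometry, see \cite{BurHerPemRos19,ChoPemRos26}.

The only proof of this result known to us is the original one.  It
first locates $p_2$ by means of the central sphere congruence and its
normal connection, and then expands $\D p_1+\eta p_0$ in a moving
frame.  Ten scalar equations result.  Four are recognised as
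consequences of the Codazzi equations, four more are integrated with
the help of those equations, and the last two are the pair in
question.  In this note we show that only these last two need be
computed.

The reason is as follows.  The equation $\D p_2+\eta p_1=0$ is
algebraic in $p_1$, and we solve it by comparison with Rodrigues'
formula.  Now $\eta p_1$ is exact and $\eta$ is closed, so that
$\eta\wedge\D p_1=0$.  This single identity kills four of the ten
components.  Four others merely say that two inner products, which
turn out to be $-A$ and $C$, are constant.  In geometric terms, $p_1$
is then a \emph{Combescure transform} of the surface, special or not:
the two have parallel tangents along the lines of curvature.  The
derivative of such a map is described by two functions, and these give
the two equations.

We fix notation in section~\ref{sec:prelim} and give the proof in
section~\ref{sec:type2}.  Section~\ref{sec:planes}, which is
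independent of section~\ref{sec:type2}, treats the other
characterisation of these surfaces in \cite{BurSan12}, by coincident
sphere-planes, in the same spirit.  No result of \cite{BurSan12} is
assumed.

The theorems themselves are due to Burstall--Santos.  So are the
explicit polynomials that appear below, and the idea of reading
\eqref{eq:DB} as the constancy of a coefficient of $(p(t),p(t))$.  The
device of fixing constants of integration through inner products also
appears in their later paper \cite[\S2]{BurSan14}, while parallel nets
are a classical tool, see Eisenhart \cite{Eis62}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Isothermic surfaces in the light-cone}

We use the light-cone model of M\"obius geometry \cite{Her03}.  Thus
$S^n$ is the set of null lines in $\Lor$ and each non-zero $w\in\Lor$
determines a space-form
\begin{equation*}
E(w)=\{x\in\Lor:(x,x)=0,\ (x,w)=-1\}
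\end{equation*}
of curvature $K=-(w,w)$.

Throughout, $\Sigma$ is a connected surface, $F:\Sigma\to E(w)$ is an
immersion spanning $\Lambda:\Sigma\to S^n$, and $(u,v)$ are conformal
curvature line coordinates with
$(\D F,\D F)=e^{2\theta}(\D u^2+\D v^2)$.  The tangent bundle
$T=\Span{F_u,F_v}$ is orthogonal to $F$ and to $w$.  That $u,v$ are
curvature line coordinates means that $F_{uv}$ lies in $T$, so that
$F_{uv}=\theta_vF_u+\theta_uF_v$.

With the convention $(a\wedge b)x=(a,x)b-(b,x)a$, the $1$-form of the
isothermic surface that corresponds to these coordinates
\cite{BurDonPedPin11,BurSan12} is
\begin{equation*}
\eta=\xi\wedge F,\qquad\text{where}\quad
\xi=e^{-2\theta}(F_u\D u-F_v\D v).
\end{equation*}
It is skew-symmetric and closed.\footnote{Closedness is part of the
definition in \cite{BurSan12}.  It is also easy to check: the formula
for $F_{uv}$ gives $\D\xi=0$, and then $\D\eta$ is a multiple of
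$F_u\wedge F_v+F_v\wedge F_u=0$.}  Explicitly,
\begin{equation}\label{eq:eta}
\eta x=(\xi,x)F-(F,x)\xi.
\end{equation}
In particular, $\eta w=\xi$, and $\eta x=0$ if and only if
$x\perp F,F_u,F_v$.

\subsection{Conserved quantities}

Write $\nabla^t=\D+t\eta$, for $t\in\R$.

\begin{definition}[\cite{BurSan12}]
$(\Lambda,\eta)$ is \emph{special isothermic of type $d$ in $E(w)$} if
there are maps $p_0,\dots,p_d:\Sigma\to\Lor$, with $p_0\in\Span{w}$
and $p_d$ not identically zero, such that $p(t)=\sum_kp_kt^k$
satisfies $\nabla^tp(t)=0$ for all $t$.  One calls $p(t)$ a
\emph{polynomial conserved quantity}.
\end{definition}

For $d=2$, comparing powers of $t$ shows that $p_0=Bw$, with $B$
constant, and leaves three equations:
\begin{equation}\label{eq:three}
\eta p_2=0,\qquad \D p_2+\eta p_1=0,\qquad \D p_1+B\xi=0.
\end{equation}

\section{Special isothermic surfaces of type $2$}\label{sec:type2}

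We begin with the observation that takes the place of the moving frame
calculation.

\begin{lemma}\label{th:closed}
Let $P:\Sigma\to\Lor$ be such that $\eta P$ is closed.  Then
$(\D P,F)=0$ and $(P_u,F_v)=(P_v,F_u)=0$.
\end{lemma}
\begin{proof}
As $\eta$ is closed, the hypothesis reads
$\eta_{\del/\del u}P_v=\eta_{\del/\del v}P_u$.  By \eqref{eq:eta},
this is
\begin{equation*}
\bigl((P_u,F_v)+(P_v,F_u)\bigr)F=(P_v,F)F_u+(P_u,F)F_v,
\end{equation*}
and all three coefficients must vanish.  Differentiating
$(P_u,F)=(P_v,F)=0$ gives $(P_u,F_v)=-(P_{uv},F)=(P_v,F_u)$.  These
two equal quantities have sum zero and so both vanish.
\end{proof}

For the rest of this section, $n=3$ and $N$ is a unit normal to $F$ in
$E(w)$, so that $N\perp F,F_u,F_v,w$.  The fundamental forms are as in
\eqref{eq:forms}, whence $N_u=-k_1F_u$ and $N_v=-k_2F_v$.  For
$Y=N+HF$, these formulae of Rodrigues become
\begin{equation}\label{eq:dY}
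\D Y=\D H\,F-\half L\xi.
\end{equation}
Note that $F,F_u,F_v,Y,w$ frame $\R^{4,1}$.

\begin{theorem}[{\cite[Theorem~2.6]{BurSan12}}]\label{th:main}
An isothermic surface $(\Lambda,\eta)$ in $S^3$ is special isothermic
of type $2$ in $E(w)$ if and only if there are real constants $A,B,C$
for which both of the following functions vanish:
\begin{align*}
\Phi_1&=H_{uu}+\theta_uH_u-\theta_vH_v-(\half M+A)k_1
        -Be^{-2\theta}+C+\half KL,\\
\Phi_2&=H_{vv}-\theta_uH_u+\theta_vH_v+(\half M+A)k_2
        -Be^{-2\theta}-C-\half KL.
\end{align*}
\end{theorem}
\begin{proof}
We solve the equations \eqref{eq:three} in turn.  The first says that
$p_2=aY+bF$, for functions $a,b$.  By \eqref{eq:eta} and
\eqref{eq:dY}, the second is then
\begin{equation*}
\D a\,Y+\bigl(a\,\D H+\D b+(p_1,\xi)\bigr)F
+b\,\D F-\bigl(\half aL+(p_1,F)\bigr)\xi=0.
\end{equation*}
The $T$-valued forms $\D F$ and $\xi$ are linearly independent at each
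point, so all four coefficients vanish.  Thus $b=0$ and $a$ is a
constant, which is non-zero because $p_2$ is.  We scale $p(t)$ to make
$p_2=Y$.  The first two equations now amount to
\begin{equation}\label{eq:top}
(p_1,F)=-\half L,\qquad (p_1,\xi)=-\D H.
\end{equation}
This prescribes the inner products of $p_1$ with $F,F_u,F_v$.  Name
the remaining two by $(p_1,Y)=-A$ and $(p_1,w)=C$, where $A$ and $C$
are, for the moment, arbitrary functions.  Then the general solution
of \eqref{eq:top} is
\begin{equation}\label{eq:p1}
p_1=-H_uF_u+H_vF_v+\half Lw-(\half M+A)N-(\half KL+C)F.
\end{equation}

It remains to see when $R=R_1\D u+R_2\D v:=\D p_1+B\xi$ vanishes, and
we do this by pairing $R$ with the frame.  Since $\eta p_1=-\D Y$ is
closed, Lemma~\ref{th:closed} gives
\begin{equation*}
(R,F)=0,\qquad (R_1,F_v)=(R_2,F_u)=0.
\end{equation*}
Since $\xi\perp w,Y$ and $(p_1,\D Y)=-(p_1,\eta p_1)=0$, we have
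\begin{equation*}
(R,w)=\D C,\qquad (R,Y)=-\D A.
\end{equation*}
Lastly, $F,N,w$ are orthogonal to $T$ while
$(\D F_u,F_u)=(\D F_v,F_v)=e^{2\theta}\D\theta$, so that we read off
from \eqref{eq:p1}:
\begin{align*}
e^{-2\theta}(R_1,F_u)&=-H_{uu}-\theta_uH_u+\theta_vH_v
 +(\half M+A)k_1-(\half KL+C)+Be^{-2\theta},\\
e^{-2\theta}(R_2,F_v)&=H_{vv}-\theta_uH_u+\theta_vH_v
 +(\half M+A)k_2-(\half KL+C)-Be^{-2\theta}.
\end{align*}
These are $-\Phi_1$ and $\Phi_2$.  Hence $R=0$ if and only if $A$ and
$C$ are constant and $\Phi_1=\Phi_2=0$.
\end{proof}

We divided by neither $L$ nor $B$, so umbilics and the case $p_0=0$
are included.  The link with the classical theory is now immediate.

\begin{corollary}[{\cite[\S2]{BurSan12}}]\label{th:DB}
A special isothermic surface of type $2$ in $E(w)$ satisfies the
Darboux--Bianchi condition \eqref{eq:DB}.  Conversely, an isothermic
surface in $E(w)$ which satisfies \eqref{eq:DB}, and has
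$H_uH_v\neq0$ on a dense set, is special isothermic of type $2$ in
$E(w)$.  In both directions, $A,B,C$ are the constants of
Theorem~\ref{th:main}.
\end{corollary}
\begin{proof}
Given any constants $A,B,C$, define $p_1$ by \eqref{eq:p1}.  The inner
products just found show that
\begin{equation}\label{eq:R}
R=\D p_1+B\xi=-\Phi_1F_u\D u+\Phi_2F_v\D v.
\end{equation}
From \eqref{eq:p1},
\begin{equation*}
(p_1,p_1)=e^{2\theta}(H_u^2+H_v^2)+(\half M+A)^2+CL+\tfrac14KL^2,
\end{equation*}
so that \eqref{eq:DB} reads $(p_1,p_1)-2BH=A^2-D$.  By \eqref{eq:top}
and \eqref{eq:R},
\begin{equation*}
\half\D\bigl((p_1,p_1)-2BH\bigr)=(R,p_1)
=e^{2\theta}(H_u\Phi_1\D u+H_v\Phi_2\D v).
\end{equation*}
Thus \eqref{eq:DB} holds, for some constant $D$, if and only if
$H_u\Phi_1=H_v\Phi_2=0$.  Both claims follow from
Theorem~\ref{th:main} and the continuity of $\Phi_1,\Phi_2$.
\end{proof}

\begin{remark}
Let $P$ be the map \eqref{eq:p1} with $A=C=0$, and let $F^c$ be a
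local primitive of $\xi$.  (When $w$ is null, $F^c$ projects to the
Christoffel transform.)  By \eqref{eq:R}, $P_u$ is a multiple of $F_u$
and $P_v$ of $F_v$.  Thus every isothermic surface in $E(w)$ comes
with four parallel nets $F$, $N$, $F^c$ and $P$, some possibly
degenerate.  It is special of type $2$ when these are linearly
related:
\begin{equation*}
\D P=A\,\D N-B\,\D F^c+C\,\D F.
\end{equation*}
As for the Codazzi equations, they are the identity $\D(\D Y)=0$,
which entered only through Lemma~\ref{th:closed}.
\end{remark}

\section{Sphere-planes of complementary surfaces}\label{sec:planes}

Now let $n\geq3$ be arbitrary.  A \emph{Darboux transform} of
$(\Lambda,\eta)$ with parameter $m\neq0$ is an immersion
$\hat\Lambda=\Span{G}$, where $G$ is null, $(G,F)$ never vanishes and
$\nabla^mG=0$.  It is \emph{complementary} with respect to a
polynomial conserved quantity $p(t)$ if $\hat\Lambda=\Span{p(m)}$.
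Its \emph{spherical system} and \emph{sphere-planes} are
\begin{equation*}
\mathcal{C}=\Span{F,F_u,F_v}^{\perp}\oplus\hat\Lambda,\qquad
\mathcal{P}=\mathcal{C}+\Span{w}.
\end{equation*}
For $E(w)=\R^3$, these are the circles that meet both surfaces
orthogonally and the planes in which the circles lie.

Write $G^{\top}$ for the orthoprojection of $G$ onto $T$.  Since
$\Span{F,F_u,F_v}^{\perp}\oplus\Span{w}=T^{\perp}$, we have
\begin{equation}\label{eq:planes}
\mathcal{P}=T^{\perp}\oplus\Span{G^{\top}}.
\end{equation}
Both $\mathcal{C}$ and $T^{\perp}$ have rank $n$, so
$w\notin\mathcal{C}$ exactly when $G^{\top}\neq0$.  In that case,
$\mathcal{P}$ contains neither principal direction $F_u,F_v$ exactly
when $(G,F_u)(G,F_v)\neq0$.

\begin{theorem}[{\cite[Theorem~4.1]{BurSan12}}]\label{th:planes}
Let $\hat\Lambda_1,\hat\Lambda_2$ be Darboux transforms of
$(\Lambda,\eta)$, with parameters $m_1\neq m_2$, whose spherical
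systems nowhere contain $w$.  Suppose that they have the same
sphere-planes and that these contain no principal direction.  Then
$(\Lambda,\eta)$ is special isothermic of type $2$ in $E(w)$ and both
transforms are complementary.

Conversely, all complementary surfaces of a quadratic conserved
quantity with $p_0\in\Span{w}$ have the same sphere-planes.
\end{theorem}
\begin{proof}
Write $\hat\Lambda_i=\Span{G_i}$ with $\nabla^{m_i}G_i=0$.  By
\eqref{eq:planes}, there is a nowhere zero function $\beta$ with
$G_1-\beta G_2\perp T$.  Differentiate $(G_1-\beta G_2,F_u)=0$ with
respect to $v$.  Since $F_{uv}\in T$ and, by \eqref{eq:eta},
$(G_i)_v\in\Span{F,F_v}$, all that survives is $\beta_v(G_2,F_u)=0$.
So $\beta_v=0$ and, by symmetry, $\beta_u=0$.\footnote{This is the
only use of the coordinates, so it is enough that they exist near each
point.}  We rescale $G_2$ to make $\beta=1$.

Now $G_1-G_2\perp\D F$ and $\D G_i\perp F$, so $s=(G_1-G_2,F)$ is
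constant.  Moreover, $Z=G_1-G_2+sw$ is orthogonal to $F$ and $T$,
whence $\eta Z=0$.  Set
\begin{equation*}
p(t)=t(t-m_2)G_1-t(t-m_1)G_2+s(t-m_1)(t-m_2)w.
\end{equation*}
As $\nabla^tG_i=(t-m_i)\eta G_i$ and $\nabla^tw=t\eta w$, we get
\begin{equation*}
\nabla^tp(t)=t(t-m_1)(t-m_2)\,\eta Z=0,
\end{equation*}
while $p(0)\in\Span{w}$ and $p(m_i)=m_i(m_1-m_2)G_i$.  If $p(t)$ had
degree less than $2$, we would have $\eta p_1=0$.  Then $p_0$, $p_1$
and so $G_1$ would lie in $T^{\perp}$, contrary to $G_1^{\top}\neq0$.

For the converse, $p_0$ and $p_2$ lie in $T^{\perp}$, the latter
because $\eta p_2=0$.  Thus $p(m)^{\top}=mp_1^{\top}$, and the
sphere-planes \eqref{eq:planes} do not depend on $m$.
\end{proof}

\end{document}
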